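# Sharp scaling of the quantum Cramér-Rao bound in circulant networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuous-time quantum walk can be used to estimate the $K$ coupling strengths of a circulant network with $n$ vertices. The best precision over all probe states has so far been found only numerically, and appeared to grow linearly with $K$. We determine its first two asymptotic terms. For an evolution time $t$, the optimal quantum Cramér-Rao bound is $[K-\kappa\ln K+o(\ln K)]/(8t^2)$. The linear term is already reached by a walker starting on one vertex, so the whole benefit of optimizing the probe is at most logarithmic. We obtain $\kappa$ explicitly when $n/K$ is a fixed rational number or tends to an irrational or infinite limit. It equals $2/\pi^2$ for $n\gg K$, vanishes for fixed $n/K\le4$, and is not monotonic in $n/K$. We construct probes that attain both terms and give a bound valid for all $n>2K$.

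## I. Introduction

Waveguide arrays, spin chains and other engineered lattices behave as networks whose couplings must be calibrated before use. A quantum walker moving on such a network records the couplings in its state. When many couplings are unknown, they compete for the same probe, and it is not clear how much a carefully prepared probe can gain over a simple one.

Popovic, Cassina, Gianani and Benedetti [1] studied this question for circulant networks. They derived the quantum Fisher information (QFI) matrix and showed that the quantum Cramér-Rao (QCR) bound is attainable. For a localized walker the bound is $K/(8t^2)$. They optimized the probe numerically, and for $n=20$ and $21$ observed roughly linear growth with $K$, for which no formula was available.

In general, probe optimization can be cast as a semidefinite or conic program [2–4]. For commuting generators, Chen, Wang and Yuan [5] describe the optimum through an ellipsoid enclosing the joint spectrum. These methods characterize each instance, but do not give the dependence on $K$. The same minimization is an A-optimal design problem for cosine regression. In design theory the determinant criterion is solved exactly [6,7], and designs of large degree have been studied [8]. We know of no second-order asymptotics for the trace criterion needed here.

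In this work, we find the slope of the optimized bound and its leading correction, which is logarithmic and depends on the arithmetic of $n/K$. The proof reduces the QFI matrix to a Hankel matrix of bounded norm and shows that a matrix of Hilbert type is extremal. It uses the logarithmic spectral density of such matrices, due to Widom [9,10]. It also uses an extremal problem on roots of unity of the kind studied by Ivanov, Gorbachev and Rudomazina [11,12].

Section II fixes the model. Section III states the precision limits and constructs the probes. Section IV treats specific ratios $n/K$, and Sec. V concludes. The proofs are in the Appendices.

## II. Methods

### A. Circulant graphs

We consider $n$ vertices on a ring, with real couplings $j_\alpha$ at distances $\alpha=1,\dots,K$, where $K<n/2$. The Hamiltonian is $\mathbf H=\sum_\alpha j_\alpha\mathbf H_\alpha$. Its components are diagonal in the Fourier basis:

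$$\mathbf H_\alpha|\epsilon_k\rangle=-2\cos(\alpha\theta_k)|\epsilon_k\rangle,\qquad \theta_k=2\pi k/n. \tag{1}$$

A probe $\sum_k a_k|\epsilon_k\rangle$ defines a probability distribution $\mu$ with weight $|a_k|^2$ at $\theta_k$. Since only cosines appear, we may take $\mu$ symmetric under $\theta\to-\theta$. Its moments $c_m=\int e^{im\theta}d\mu$ are then real, even in $m$, and periodic with period $n$.

### B. Multiparameter estimation

After a time $t$ the QFI matrix is $4t^2\,\mathrm{Cov}(\mathbf H_\alpha,\mathbf H_\beta)$ [1], that is,

$$\mathbf F_Q=8t^2G,\qquad G_{\alpha\beta}=c_{\alpha-\beta}+c_{\alpha+\beta}-2c_\alpha c_\beta. \tag{2}$$

Here $G$ is the covariance matrix of the functions $\sqrt2\cos\alpha\theta$ under $\mu$. The generators commute, so $\mathrm{Tr}\,\mathbf F_Q^{-1}$ is the attainable total variance per repetition in local estimation [1,13].

A localized probe has uniform $\mu$ and $G=\mathbb I$. We measure the gain over this probe by

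$$D(\mu)=K-\mathrm{Tr}\,G^{-1},\qquad D_{n,K}=\max_\mu D(\mu), \tag{3}$$

with $D=-\infty$ for singular $G$. The ultimate precision is then $\min\mathrm{Tr}\,\mathbf F_Q^{-1}=(K-D_{n,K})/(8t^2)$.

Mixed probes, ancillas and unitary controls do not lower this minimum, as is known more generally [2,4]. Indeed, under control the generator along a real direction $u$ is $\int_0^tU_{t'}^\dagger(\sum_\alpha u_\alpha\mathbf H_\alpha)U_{t'}\,dt'$. By the Cauchy-Schwarz inequality and concavity of the variance, its variance is at most $t^2$ times that of $\sum_\alpha u_\alpha\mathbf H_\alpha$ in the time-averaged state. Hence $\mathbf F_Q\le8t^2G$ for the time-averaged populations.

## III. Ultimate Precision for $K$ Couplings

### A. Bound for arbitrary graph size

**Theorem 1.** For all $n>2K$,

$$\frac{K-\frac14\ln K-\ln2}{8t^2}\;\le\;\min\mathrm{Tr}\,\mathbf F_Q^{-1}\;\le\;\frac{K}{8t^2}. \tag{4}$$

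The upper bound is the localized probe. For the lower bound, $1-1/x\le\ln x$ gives $D\le\ln\det G$. Appendix A shows that $\det G\le2K^{1/4}$, by the classical maximization of the determinant [6,7]. Thus the asymptotic slope of the optimized bound is exactly $1/(8t^2)$, whatever the graph size.

### B. Scaling with the number of parameters

The sharp correction depends on the ratio $\rho=n/(2K)$. For $1<\rho<\infty$ let

$$B(\rho)=\{m\in\mathbb Z:\ 0<\mathrm{dist}(m,\rho\mathbb Z)<1\},$$

and set $B(\infty)=\emptyset$. We define $s(\rho)=0$ for $\rho\le2$, and $s(\infty)=1$. For irrational $\rho>2$,

$$s(\rho)=\prod_{h=1}^\infty\Big(1-\frac1{\lfloor h\rho\rfloor^2}\Big)\Big(1-\frac1{\lceil h\rho\rceil^2}\Big). \tag{5}$$

For $\rho=p/q>2$ in lowest terms,

$$s(\rho)=R\,\max_{r\in\mathbb Z}\sin\frac{2\pi r}{p},\qquad R=\prod_{\substack{m\in B(\rho)\\0<m<p/2}}\Big(1-\frac{\sin^2(\pi/p)}{\sin^2(\pi m/p)}\Big). \tag{6}$$

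Finally, let

$$\kappa(s)=\frac1\pi\int_{-\infty}^\infty\frac{s\,d\xi}{s+\cosh\pi\xi}=\frac2{\pi^2}\,\frac{s\arccos s}{\sqrt{1-s^2}},\qquad \kappa(1)=\frac2{\pi^2}. \tag{7}$$

Our main result is the following.

**Theorem 2.** Let $K\to\infty$ with $n>2K$. Suppose that $n/(2K)$ either tends to an irrational or infinite limit $\rho$, or equals a fixed rational number $\rho$. Then

$$\boxed{\;\min\mathrm{Tr}\,\mathbf F_Q^{-1}=\frac{K-\kappa\big(s(\rho)\big)\ln K+o(\ln K)}{8t^2}\;} \tag{8}$$

Moreover, $\limsup D_{n,K}/\ln K\le2/\pi^2$ for every sequence $n(K)>2K$.

The mechanism is as follows. A good probe must keep the moments $c_m$ small for $0<m<2K$, except near $m=2K$. It can do so by modulating the populations with period $\pi/K$ in $\theta$. On the grid $\theta_k$, however, the $m$-th harmonic of this modulation is aliased into the forbidden range whenever $m\in B(\rho)$. The number $s(\rho)$ is the largest usable modulation that avoids these harmonics.

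To make this precise, let $\mathbb T_\rho$ be the set of $p$-th roots of unity if $\rho=p/q$, and the unit circle otherwise. For a probability measure $\nu$ on $\mathbb T_\rho$ write $\hat\nu(m)=\int z^md\nu$. We call $\nu$ *admissible* if $\hat\nu(m)=0$ for all $m\in B(\rho)$.

**Lemma 1.** The maximum of $|\mathrm{Im}\,\hat\nu(1)|$ over admissible measures is $s(\rho)$, and both signs are attained.

Lemma 1 is proved in Appendix B. Appendix D shows that the gain in Eq. (8) is achieved, and Appendix E that it cannot be exceeded.

### C. Optimal initial state

If $s(\rho)=0$, the localized probe attains Eq. (8). Otherwise fix $0<y<s(\rho)$ and take an admissible $\nu$ with $\mathrm{Im}\,\hat\nu(1)=s(\rho)$. If $\rho$ is irrational or infinite, replace $\nu$ by a Fejér mean of high order. Then mix it with the uniform measure on $\mathbb T_\rho$. This gives an admissible density

$$g(\phi)=\sum_l\hat g(l)e^{-il\phi}\ge\delta>0,\qquad \hat g(0)=1,\quad \hat g(1)=x+iy. \tag{9}$$

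The sum is finite, and runs over $l$ modulo $p$ in the rational case.

Throughout, we set $L=\ln K$ and $N=\lfloor Ke^{-L^{2/3}}\rfloor$, so that $N=o(K)$ and $\ln N\sim L$. Let

$$\tau(\theta)=\frac2\pi\sum_{0<h<N}\Big(1-\frac hN\Big)\frac{\sin2h\theta}{h}.$$

This is a Fejér mean of the $\pi$-periodic sawtooth $1-2\theta/\pi$, so $|\tau|\le1$. The probe has arbitrary phases and populations

$$|a_k|^2=\frac1n\Big[\frac{1+\tau(\theta_k)}2\,g(2K\theta_k)+\frac{1-\tau(\theta_k)}2\,g(-2K\theta_k)\Big]. \tag{10}$$

For large $K$ it is normalized and has $D=(\kappa(y)+o(1))\ln K$. Letting $y$ increase slowly to $s(\rho)$ attains Eq. (8). The logarithm comes from the rapid sign changes of $\tau$ at $\theta=0$ and $\theta=\pi$.

### D. Position measurement

The leading term of Eq. (8) is accessible to position measurements at any time $t$, using the familiar idea of measuring near a null outcome [14]. Prepare the state $e^{it\mathbf H(\mathbf j_0)}|v\rangle$, and let $\mathbf j=\mathbf j_0+\varepsilon u$ with all $u_\alpha\ne0$.

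The sites $v\pm\alpha$ then have probability $t^2\varepsilon^2u_\alpha^2+O(\varepsilon^3)$. Its derivative with respect to $j_\beta$ is $2t^2\varepsilon u_\alpha\delta_{\alpha\beta}+O(\varepsilon^2)$. These $2K$ outcomes contribute $8t^2\mathbb I+O(\varepsilon)$ to the classical Fisher matrix $\mathbf F_C$. Since $\mathbf F_C\le\mathbf F_Q=8t^2\mathbb I$, we obtain $\mathrm{Tr}\,\mathbf F_C^{-1}\to K/(8t^2)$ as $\varepsilon\to0$.

By Theorem 1, this local scheme is within a factor $1+O(\ln K/K)$ of the optimum over all probes and measurements.

## IV. Specific Ratios of Graph Size to Interaction Range

Equations (6) and (7) give the following values.

| Graph size | $s$ | $\kappa$ |
|---|---|---|
| $n=3K$ or $4K$ | $0$ | $0$ |
| $n=5K$ | $\sin(\pi/5)$ | $3\tan(\pi/5)/(5\pi)\approx0.139$ |
| $n=6K$ or $12K$ | $\sqrt3/2$ | $1/(\sqrt3\,\pi)\approx0.184$ |
| $n=8K$, or $n/K\to\infty$ | $1$ | $2/\pi^2\approx0.203$ |

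For large $K$, a ring with $8K$ vertices therefore allows a strictly better precision than one with $12K$ vertices. For $n=8K$ we may take $g(\pi/2)=1+3y$, and $g=1-y$ at the other three fourth roots of unity. Equation (10) becomes

$$n|a_k|^2=\begin{cases}1-y,&k\text{ even},\\ 1+y\pm2y\,\tau(\theta_k),&k\equiv\pm1\pmod4.\end{cases} \tag{11}$$

Along irrational ratios, $s(\rho)$ is nondecreasing. For $\rho>2$ it is at least $\prod_{m\ge2}(1-m^{-2})=1/2$. The logarithmic gain thus switches on abruptly at $n/K=4$, where its coefficient jumps from zero to at least $\kappa(1/2)=2/(3\sqrt3\,\pi)$.

## V. Conclusions

We have replaced the numerically observed linear scaling of the optimal QCR bound by a two-term law with explicit constants. A localized walker is optimal to leading order. The best probes save $\kappa\ln K$ out of $K$ units of variance, with $\kappa\le2/\pi^2$ fixed by aliasing on the ring.

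We have not determined the remainder in Eq. (8), which matters at small $K$; there Theorem 1 is the useful statement. The exact coefficient also remains open when $n/(2K)$ approaches a rational number without being equal to it. The antipodal coupling $\alpha=n/2$ was not included.

## Appendix A: Determinant of the QFI matrix

Assume that $G$ is invertible. Then $\cos\theta$ takes at least $K+1$ values on the support of $\mu$, so this support has at least $2K$ points. With $z=e^{i\theta}$, the monic orthogonal polynomials of $\mu$ satisfy the Szegő relations [15]

$$\Phi_l=z\Phi_{l-1}-r_l\Phi_{l-1}^*,\qquad \|\Phi_l\|^2=\prod_{i\le l}(1-r_i^2),$$

where $\Phi^*_l(z)=z^l\Phi_l(1/z)$. The $r_l$ are real, with $|r_l|<1$ for $l<2K$ and $|r_{2K}|\le1$. Also $\langle z\Phi_{l-1},\Phi_{l-1}^*\rangle=r_l\|\Phi_{l-1}\|^2$.

The function $z^{-m}(z\Phi_{2m-1}+\Phi^*_{2m-1})/\sqrt2$ is a cosine polynomial with leading term $\sqrt2\cos m\theta$. It is orthogonal to all trigonometric polynomials of lower degree, and its squared norm is $(1+r_{2m})\|\Phi_{2m-1}\|^2$. By Gram-Schmidt orthogonalization, the block $G_k$ of $G$ with $\alpha,\beta\le k$ satisfies

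$$\det G_k=\prod_{m=1}^k(1+r_{2m})\prod_{l<2m}(1-r_l^2). \tag{A1}$$

In particular,

$$\ln\det G=\sum_{m=1}^K\ln(1+r_{2m})+\sum_{l=1}^{2K-1}\big(K-\lfloor l/2\rfloor\big)\ln(1-r_l^2). \tag{A2}$$

The terms with odd $l$ are nonpositive, and $r_{2K}$ contributes at most $\ln2$. For $h=K-m\ge1$, the coefficient $r=r_{2m}$ contributes $(h+1)\ln(1+r)+h\ln(1-r)$. This is largest at $r=1/(2h+1)$, where it equals

$$\sum_{i\ge1}\frac{r^{2i-1}}{2i(2i-1)}\le\frac12\operatorname{artanh}r=\frac14\ln\frac{h+1}h.$$

Summing over $h$ gives $\det G\le2K^{1/4}$, which proves Theorem 1.

The same formula constrains every probe that does at least as well as the localized one. The constants below do not depend on $n$ or $\mu$.

**Lemma 2.** If $D(\mu)\ge0$, then $\ln\det G_{K-N}\le O(L^{5/6})$. Moreover, for each fixed $0<\eta<1$,

$$\sum_{0<m\le2K(1-\eta)}c_m^2\le K^{-1}e^{O(\sqrt L)}. \tag{A3}$$

*Proof.* Let $S=\sum_{l<2K}(K-\lfloor l/2\rfloor)r_l^2$. Since $\ln\det G\ge D\ge0$, Eq. (A2) and the Cauchy-Schwarz inequality give

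$$S\le\sum_{m\le K}r_{2m}\le1+\sqrt{S(1+L)}.$$

Hence $S=O(L)$. From Eq. (A1),

$$\ln\det G_{K-N}\le\sum_{m\le K-N}r_{2m}\le\Big(S\sum_{h=N}^{K-1}\frac1h\Big)^{1/2}=O(L^{5/6}).$$

Next let $\ell=\lfloor2K(1-\eta)\rfloor$. Then $\sum_{l\le\ell}r_l^2\le S/(\eta K)$, and so $\sum_{l\le\ell}|r_l|=O(\sqrt L)$.

The Bernstein-Szegő density $w=\|\Phi_\ell\|^2/|\Phi_\ell^*|^2$, taken with respect to $d\theta/2\pi$, has the same moments $c_0,\dots,c_\ell$ as $\mu$. It satisfies $\int\ln w=\sum_{l\le\ell}\ln(1-r_l^2)$ [15]. The recursion gives $|\Phi_l^*|\ge(1-|r_l|)|\Phi^*_{l-1}|$ on the circle, so

$$\max w\le\prod_{l\le\ell}\frac{1+|r_l|}{1-|r_l|}=e^{O(\sqrt L)}.$$

Use Parseval's identity, $\int w=1$, and the inequality $(w-1)^2\le2\max(w,1)(w-1-\ln w)$. They yield

$$2\sum_{m=1}^\ell c_m^2\le\int(w-1)^2\le-2(\max w)\sum_{l\le\ell}\ln(1-r_l^2),$$

which is Eq. (A3). ∎

Since $N/K\le e^{-L^{2/3}}$, Eq. (A3) has the following consequence. For any set $I$ of $O(N)$ integers with $0<|m|\le2K(1-\eta)$,

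$$\sum_{m\in I}|c_m|=o(1). \tag{A4}$$

## Appendix B: Admissible measures

Here we prove Lemma 1. Zero sets of the form $\lfloor h\rho\rfloor,\lceil h\rho\rceil$, and the associated products, appear in the solution of the discrete Fejér and Turán problems [11,12]. We give a direct proof of the version we need. Its ordering argument is borrowed from the theory of Aubry-Mather configurations.

Let $\Pi$ be the set of values $\hat\nu(1)$ of admissible measures. It is compact, convex and invariant under conjugation. For $\rho<2$ we have $1\in B(\rho)$, so $\Pi=\{0\}$. For $\rho=2$ we have $\Pi=[-1,1]$, and for $\rho=\infty$ it is the unit disc.

### 1. Rational ratio

Let $\rho=p/q>2$ and $\omega=e^{2\pi i/p}$. We show that $\Pi$ is the regular polygon $\mathcal P$ with vertices $R\omega^r$.

Put $w_k=\nu(\{\omega^{qk}\})$ and $\hat w(m)=\sum_kw_k\omega^{km}$, so that $\hat\nu(m)=\hat w(qm)$. Admissibility means $\hat w(m)=0$ for $0<|m|<q$, and $\hat\nu(1)=\hat w(q)$. Thus $\Pi$ is a planar section of the cyclic polytope with vertices $(\omega^k,\dots,\omega^{qk})\in\mathbb R^{2q}$. It is invariant under multiplication by $\omega$. Perturbing the uniform weights shows that $0$ is an interior point.

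Let $w$ represent a boundary point $c$ of $\Pi$. Then $w$ is supported on a facet of the polytope. By Gale's evenness condition [16], the vertices of a facet form $q$ disjoint pairs of cyclically adjacent indices. We write these pairs as $\{x_h,x_h+1\}$, with $x_h$ increasing and $x_{h+q}=x_h+p$.

For $r\not\equiv0\pmod p$, the sequence $u_k=w_k-w_{k-r}$ is nonzero, because $\omega^{qr}c\ne c$. It is orthogonal to all trigonometric polynomials of degree below $q$. It must therefore have at least $2q$ cyclic sign changes, since otherwise one such polynomial would match its signs.

Choose periodically $q$ positive and $q$ negative entries, at alternating positions $k^+_h<k^-_h<k^+_{h+1}$. No pair contains two of the $k_h^+$, and no shifted pair contains two of the $k^-_h$. We may thus label them so that

$$k_h^+\in\{x_h,x_h+1\},\qquad k_h^-\in\{x_{h+l}+r,\ x_{h+l}+r+1\}$$

for a fixed $l$. It follows that

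$$x_h\le x_{h+l}+r\le x_{h+1}\qquad\text{for all }h. \tag{B1}$$

For $r\equiv0$ such an $l$ exists trivially.

Fix an integer $e$. For each $r$, Eq. (B1) shows that $x_{h+e}-x_h+r$ is nonnegative for all $h$ if $e\ge l$, and nonpositive for all $h$ if $e<l$. Hence $x_{h+e}-x_h$ takes at most two values, which are consecutive. Its mean over a period is $e\rho$, so $|x_{h+e}-x_h-e\rho|<1$.

The integers $qx_h-ph$ therefore differ from one another by less than $q$. Consequently the $2q$ residues $qx_h$ and $q(x_h+1)$ are consecutive modulo $p$. In other words, the facet corresponds to $2q$ consecutive roots $\omega^b,\dots,\omega^{b+2q-1}$.

Now consider the real polynomial $\sum_{i=0}^{2q-1}\nu(\{\omega^{b+i}\})z^i$. It equals $1$ at $z=1$ and vanishes at the $2q-2$ points $\omega^m$ with $m\in B(\rho)$. It therefore equals $Q(z)(1-v+vz)$ for some real $v$, where

$$Q(z)=\prod_{\substack{m\in B(\rho)\\0<m<p/2}}\frac{z^2-2z\cos(2\pi m/p)+1}{2-2\cos(2\pi m/p)}.$$

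Direct substitution gives $Q(\omega)=\omega^{q-1}R$. Hence $c=R\,\omega^{b+q-1}(1-v+v\omega)$ lies on the line through an edge of $\mathcal P$.

Every real $v$ gives a signed measure of total mass one on the vertices of the same facet. The whole line thus lies in the supporting hyperplane of that facet. This hyperplane does not contain the point representing the uniform measure, so the line supports $\Pi$.

By rotation invariance, $\Pi\subset\mathcal P$. Every boundary point of $\Pi$ lies on an edge line of $\mathcal P$, so $\Pi=\mathcal P$. This proves Eq. (6).

### 2. Irrational ratio

For irrational $\rho>2$, rotation invariance makes $\Pi$ a disc. Take fractions $p/q\to\rho$. For each fixed $J$, the sets $B(p/q)$ and $B(\rho)$ eventually agree on $[-J,J]$. We have $\sin^2(\pi/p)/\sin^2(\pi m/p)\le\pi^2/(4m^2)$ for $2\le m<p/2$. Dominated convergence then shows that $R$ tends to the product (5).

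A weak limit of measures representing the vertices of $\mathcal P$ is admissible for $\rho$. So the radius of $\Pi$ is at least $s(\rho)$.

Conversely, let $\nu$ be admissible for $\rho$. Sample its Fejér mean of order $J$ at the $p$-th roots of unity. For $p/q$ close to $\rho$, this gives a measure admissible for $p/q$. Hence $(1-1/J)|\hat\nu(1)|\le R$. Letting $p/q\to\rho$ and then $J\to\infty$ gives $|\hat\nu(1)|\le s(\rho)$. ∎

## Appendix C: The Carleman matrix

For $a,b\ge0$ define

$$C_{ab}=\frac{2}{\pi(a+b+1)}\ \text{ for even }a+b,\qquad C_{ab}=0\ \text{ otherwise}.$$

Let $P_N$ embed $\mathbb R^N$ as the first $N$ coordinates, and put $C_N=P_N^TCP_N$. We write $\|\cdot\|_2$ for the Hilbert-Schmidt norm and $\chi(\xi)=\operatorname{sech}\pi\xi$, so that $\int\chi\,d\xi=1$.

We use the following inequality [17]. For bounded self-adjoint $A,A'$, bounded $X$ and Lipschitz $f$,

$$\|f(A)X-Xf(A')\|_2\le\mathrm{Lip}(f)\,\|AX-XA'\|_2. \tag{C1}$$

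The next lemma collects classical properties of $C$ [9,10,18] in the form we need.

**Lemma 3.** We have $0\le C\le\mathbb I$. For continuous $f$,

$$\sum_{a+b=m}f(C)_{ab}=\begin{cases}\int f(\chi)\chi\,d\xi,&m\text{ even},\\0,&m\text{ odd}.\end{cases} \tag{C2}$$

If $f$ is Lipschitz and $f(0)=0$, then both $\|f(C_N)\|_2^2$ and $\|f(C)P_N\|_2^2$ equal

$$\frac{\ln N}\pi\int f(\chi)^2d\xi+O(\sqrt{\ln N}). \tag{C3}$$

*Proof.* Let $\mathcal C$ be the operator on $L^2(0,\infty)$ with kernel $1/[\pi(x+x')]$. In the variable $\ln x$ it is a convolution with Fourier multiplier $\chi$. In particular $0\le\mathcal C\le\mathbb I$, and $\mathcal C$ commutes with dilations.

The orthonormal Laguerre functions have the generating function

$$e_z(x)=\frac1{1-z}\exp\Big(-\frac x2\,\frac{1+z}{1-z}\Big),\qquad -1<z<1.$$

Integration gives

$$\langle e_z,\mathcal Ce_{z'}\rangle=\frac2\pi\,\frac{\operatorname{artanh}z-\operatorname{artanh}z'}{z-z'}=\sum_{a,b}C_{ab}z^az'^b.$$

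So $C$ is the matrix of $\mathcal C$ in this basis.

The function $\sqrt{1-z^2}\,e_z$ is a unitary dilate of $e_0$. Hence

$$\langle e_z,f(\mathcal C)e_z\rangle=\frac{\langle e_0,f(\mathcal C)e_0\rangle}{1-z^2}.$$

The spectral density of $e_0$ in $\xi$ is $|\Gamma(\tfrac12+i\xi)|^2/\pi=\chi(\xi)$. Comparing powers of $z$ proves Eq. (C2).

The matrix $C_N$ splits by parity into two blocks of size $\ell=N/2+O(1)$. Their entries are $1/[\pi(a+b+\gamma)]$, with $\gamma=1/2$ and $3/2$. Represent either block by an operator $A$ whose kernel is constant on the unit squares of $[1,\ell+1]^2$ and zero elsewhere. Let $E$ project onto $L^2[1,\ell+1]$.

On that square the kernels of $\mathcal C$ and $A$ differ by $O((x+x')^{-2})$. Also $\|(\mathbb I-E)\mathcal CE\|_2=O(1)$. Thus $\|\mathcal CE-EA\|_2=O(1)$, and Eq. (C1) gives $\|f(A)\|_2=\|f(\mathcal C)E\|_2+O(1)$. By Plancherel's theorem,

$$\|f(\mathcal C)E\|_2^2=\frac{\ln(\ell+1)}{2\pi}\int f(\chi)^2d\xi.$$

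Adding the two blocks proves Eq. (C3) for $f(C_N)$. Finally, $\|CP_N-P_NC_N\|_2^2\le\sum_{b<N\le a}(a+b+1)^{-2}\le1$, so Eq. (C1) gives the claim for $f(C)P_N$. ∎

## Appendix D: Precision of the explicit probes

Here $s(\rho)>0$, so $\rho>2$. We label the couplings from the longest range, $a=K-\alpha$, and write $d_m=c_{2K-m}$. Expanding Eq. (10) gives

$$n|a_k|^2=\sum_l\big[\mathrm{Re}\,\hat g(l)+i\tau(\theta_k)\,\mathrm{Im}\,\hat g(l)\big]e^{-2iKl\theta_k}.$$

The term $l$ contributes only to moments whose index lies within $2N$ of $2Kl$ modulo $n$.

Terms with $l\in B(\rho)$ are absent. Apart from $l=0,\pm1$ (modulo $p$ in the rational case), the finitely many remaining terms have $\mathrm{dist}(2Kl,n\mathbb Z)\ge2K(1+\eta)$ for a fixed $\eta>0$ and large $K$. They do not affect $c_0,\dots,c_{2K}$. Neither does $l=-1$, because $\rho>2$.

The term $l=0$ gives $c_0=1$. The term $l=1$ gives

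$$d_0=x,\qquad d_{2h}=\frac y{\pi h}\Big(1-\frac hN\Big)\quad(0<h<N).$$

All other moments $c_1,\dots,c_{2K}$ vanish.

Therefore $G=\mathbb I+\Gamma$, where $\Gamma_{ab}=d_{a+b}$ is supported on $a,b<2N$. We have $\mathrm{Tr}\,\Gamma=(y/\pi)\ln N+O(1)$. The entries of $\Gamma-yC_{2N}$ are $O((a+b+1)^{-2}+N^{-1})$, so $\|\Gamma-yC_{2N}\|_2=O(1)$. Also $G\ge\delta\mathbb I$, since $\mu$ dominates $\delta$ times the uniform distribution.

The function $f(u)=u/\sqrt{1+u}$ is Lipschitz on $[\delta-1,\infty)$, and $D=\mathrm{Tr}\,\Gamma-\|f(\Gamma)\|_2^2$. Equations (C1) and (C3) give

$$D=\frac{\ln N}\pi\int\Big(y\chi-\frac{y^2\chi^2}{1+y\chi}\Big)d\xi+O(\sqrt L)=\big(\kappa(y)+o(1)\big)L.$$

Since $y<s(\rho)$ is arbitrary, $\liminf D_{n,K}/L\ge\kappa(s(\rho))$.

## Appendix E: Bound for arbitrary probes

Let $\mu$ be optimal, so that $D\ge0$ and Lemma 2 applies. We keep the notation $a=K-\alpha$ and $d_m=c_{2K-m}$, and write $s=s(\rho)$. Let $M_\ell$ be the block of $G$ with $a,b<\ell$.

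### 1. Reduction to a Hankel block

A diagonal block of $G^{-1}$ dominates the inverse of the corresponding block of $G$. Hence

$$D\le\ln\det G_{K-N}+N-\mathrm{Tr}\,M_N^{-1}\le N-\mathrm{Tr}\,M_N^{-1}+o(L). \tag{E1}$$

For $\ell=N$ or $2N$, write $M_\ell=\mathbb I+\Gamma_\ell+\Xi_\ell$, where $(\Gamma_\ell)_{ab}=d_{a+b}$. By Eq. (2),

$$(\Xi_\ell)_{ab}=c_{a-b}-\delta_{ab}-2c_{K-a}c_{K-b}.$$

Equation (A3) with $\eta=1/2$ gives $\|\Xi_\ell\|_2=o(1)$ and $\mathrm{Tr}\,\Xi_\ell=o(1)$.

For a real unit vector $u$ and large $K$, Eq. (A4) gives

$$u^TM_{2N}u\le2\int\Big|\sum_au_ae^{ia\theta}\Big|^2d\mu\le2+4\sum_{0<m<2N}|c_m|\le3.$$

Let $\varphi(v)=1/v-1+\ln v$. This function decreases to zero on $(0,1]$ and increases on $[1,\infty)$. It is at least $(v-1)^2/18$ on $(0,3]$. Eigenvalue interlacing therefore gives

$$\tfrac1{18}\|M_{2N}-\mathbb I\|_2^2\le\mathrm{Tr}\,\varphi(M_{2N})\le\mathrm{Tr}\,\varphi(G)=\ln\det G-D=O(L).$$

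Consequently,

$$\sum_{0\le m<2N}(m+1)d_m^2\le\|\Gamma_{2N}\|_2^2=O(L). \tag{E2}$$

### 2. The constraint from aliasing

Let $F_N(\theta)=\sum_{|m|<N}(1-|m|/N)e^{im\theta}\ge0$ be the Fejér kernel. For each $\theta$, let $\nu_\theta$ be the image of the measure $F_N(\theta-\phi)\,d\mu(\phi)$ under $\phi\mapsto e^{2iK\phi}$. It is a positive measure on $\mathbb T_\rho$, with

$$\hat\nu_\theta(l)=\sum_{|m|<N}\Big(1-\frac{|m|}N\Big)c_{2Kl-m}\,e^{im\theta}.$$

By Eq. (A4), $\hat\nu_\theta(0)=1+o(1)$ uniformly in $\theta$.

Fix $l\in B(\rho)$. The ratio $\mathrm{dist}(2Kl,n\mathbb Z)/(2K)$ tends to a number in $(0,1)$. Modulo $n$, the indices $2Kl-m$ therefore lie in the range covered by Eq. (A4). Thus $\hat\nu_\theta(l)=o(1)$, again uniformly.

Every weak limit of these measures is therefore admissible. By compactness and Lemma 1, the polynomial $\sigma(\theta)=\hat\nu_\theta(1)$ satisfies

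$$\max|\sigma|\le1+o(1),\qquad\max|\mathrm{Im}\,\sigma|\le s+o(1).$$

Its coefficients $\sigma_m=(1-|m|/N)d_m$ are real. The integral $\int_0^\pi\sin m\theta\cot\theta\,d\theta$ equals $\pi$ for even $m>0$ and vanishes for odd $m$. Hence

$$\sum_{m\ge0\text{ even}}\sigma_m=\frac{\sigma_0}2+\frac{\sigma(0)+\sigma(\pi)}4+\frac1{2\pi}\int_0^\pi\mathrm{Im}\,\sigma(\theta)\cot\theta\,d\theta.$$

The function $\mathrm{Im}\,\sigma$ vanishes at $0$ and $\pi$, and its derivative is $O(N)$ by Bernstein's inequality. The two end intervals of length $1/N$ thus contribute $O(1)$. On the rest of the interval, $|\cot\theta|$ has integral $2\ln N+O(1)$.

Equation (E2) also gives $\sum_{0\le m<N}(m/N)|d_m|=O(\sqrt L)$, which removes the Fejér weights. We conclude that

$$\sum_{0\le m<N,\ m\text{ even}}d_m\le\frac s\pi\ln N+o(L). \tag{E3}$$

### 3. Comparison with the Carleman matrix

Put $X=(\mathbb I+sC)^{-1}P_N$ and $W=(\mathbb I+sC)^{-2}$, so that $W_N=P_N^TWP_N=X^TX$. Expanding the inequality $\|P_NM_N^{-1/2}-XM_N^{1/2}\|_2^2\ge0$ gives

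$$N-\mathrm{Tr}\,M_N^{-1}\le\|P_N-X\|_2^2+\mathrm{Tr}(W_N\Gamma_N)+\mathrm{Tr}(W_N\Xi_N). \tag{E4}$$

By Eq. (C3), the first term is

$$\|P_N-X\|_2^2=\frac{\ln N}\pi\int\frac{s^2\chi^2}{(1+s\chi)^2}\,d\xi+O(\sqrt L).$$

Since $|(1+sv)^{-2}-1|\le2v$ on $[0,1]$, column $b$ of $W-\mathbb I$ has at most twice the norm of column $b$ of $C$. Its squared norm is therefore $O(1/(b+1))$. Thus $\|W_N-\mathbb I\|_2=O(\sqrt L)$, and

$$\mathrm{Tr}(W_N\Xi_N)=\mathrm{Tr}\,\Xi_N+\mathrm{Tr}[(W_N-\mathbb I)\Xi_N]=o(L).$$

It remains to bound $\mathrm{Tr}(W_N\Gamma_N)=\sum_{a,b<N}W_{ab}d_{a+b}$. Consider first the entries with $a+b\ge N$. There $\max(a,b)\ge N/2$, so this part of $W_N-\mathbb I$ has Hilbert-Schmidt norm $O(1)$. By Eq. (E2) it contributes $O(\sqrt L)$. The identity contributes at most $\sum_{N\le m<2N}|d_m|$, which is also $O(\sqrt L)$.

The antidiagonals with $a+b<N$ are complete. Equations (C2) and (E3) then give

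$$\mathrm{Tr}(W_N\Gamma_N)\le\frac{\ln N}\pi\int\frac{s\chi}{(1+s\chi)^2}\,d\xi+o(L).$$

Inserting these estimates into Eqs. (E1) and (E4), we obtain

$$D_{n,K}\le\frac{\ln N}\pi\int\frac{s\chi}{1+s\chi}\,d\xi+o(L)=\big(\kappa(s)+o(1)\big)\ln K.$$

Together with Appendix D, this proves Eq. (8).

For an arbitrary sequence $n(K)>2K$, the bound $\max|\sigma|\le1+o(1)$ still holds. The same argument then applies with $s=1$, which proves the last statement of Theorem 2. ∎
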